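\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Kg}{K_0^{\mathrm{gr}}}
\newcommand{\Kb}{\overline K}
\newcommand{\Specg}{\operatorname{Spec}^{\mathrm{gr}}}
\newcommand{\FKbar}{\mathrm F\overline{\mathrm K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Graded homomorphisms and filtered $K$-theory]
{Graded homomorphisms and the filtered $K$-theory of graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 16E20, 19D50}
\keywords{Leavitt path algebra, graded Grothendieck group, filtered
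$K$-theory, graded homomorphism, graph $C^*$-algebra}

\begin{abstract}
We give a short proof of the theorem of Ara, Hazrat and Li that the graded
Grothendieck group of the Leavitt path algebra of a row-finite graph
determines a quotient of its filtered $K$-theory in degrees $0$ and $1$. We
realise an isomorphism of graded Grothendieck groups by one graded
homomorphism into a matrix algebra, and show that this homomorphism induces
isomorphisms on the $K$-groups of all graded subquotients. The same argument
gives a stronger theorem: no quotient is needed, all degrees are covered, and
vertices may emit countably many edges.
\end{abstract}

\maketitle

\section{Introduction}

A directed graph $E$ gives rise to a Leavitt path algebra $L_k(E)$ over any
field $k$, to a $C^*$-algebra $C^*(E)$ and, when it is finite, to a shift of
finite type. Comparing the invariants of these objects allows classification
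results to pass from one subject to another. For graph $C^*$-algebras the
relevant invariant is \emph{filtered $K$-theory}, which records the $K$-groups
of subquotients and the exact sequences joining them. It grew out of work of
R\o rdam \cite{ror} and Restorff \cite{restorff}. Eilers, Restorff, Ruiz and
S\o rensen used it to classify the unital graph $C^*$-algebras \cite{errs2},
and they defined its algebraic counterpart in \cite{errs}. For Leavitt path
algebras, Hazrat \cite{haz1} proposed the \emph{graded Grothendieck group}
$\Kg$, an ordered $\Z[x,x^{-1}]$-module which generalises Krieger's dimension
group.

Ara, Hazrat and Li linked the two invariants. Their main theorem
\cite[Theorem~7.5]{ahl} says that, for row-finite graphs $E$ and $F$, an
isomorphism of ordered $\Z[x,x^{-1}]$-modules
\[
\varphi\colon \Kg(L_k(E))\longrightarrow \Kg(L_k(F))
\]
gives an isomorphism $\FKbar^+_{0,1}(L_k(E))\cong\FKbar^+_{0,1}(L_k(F))$. This
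is ordered filtered $K$-theory in degrees $0$ and $1$, with $K_1$ replaced by a
quotient $\Kb_1$. Their proof constructs the isomorphisms group by group from
adjacency matrices. It needs a splitting of $\Kb_1$, given by explicit
invertible matrices, which must be shown to be well defined, additive, and
compatible with ideals and quotients. It also needs a computation of the
connecting maps.

The aim of this paper is to give a proof in which the isomorphisms come from
homomorphisms of algebras, so that every diagram commutes by naturality. There
are two steps. First we construct a graded matrix algebra over $L_k(F)$ and
graded homomorphisms
\begin{equation}\label{cospan}
L_k(E)\xrightarrow{\ f\ } M_X(L_k(F))\xleftarrow{\ \iota\ } L_k(F),
\end{equation}
where $\iota$ is a corner embedding and $\varphi=\iota_*^{-1}f_*$
(Proposition~\ref{lift}). This only requires comparing idempotents by rank.
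Second, the five lemma shows that a graded homomorphism between such algebras,
or between their graded subquotients, is bijective on every $K_n$ as soon as it
is bijective on $\Kg$ (Proposition~\ref{detect}). We never split a $K_1$-group
or compute a connecting map, and no result of \cite{ahl} is used. The outcome,
Theorem~\ref{main}, contains the theorem of Ara, Hazrat and Li. It also covers
the groups $K_n$ themselves for all $n\in\Z$, and graphs with countably
infinite emitters, which were not treated in \cite{ahl}.

Both steps have precedents. Arnone \cite{arnone} and Va\v s \cite{vas} proved
that pointed positive module maps between the graded Grothendieck groups of
unital Leavitt path algebras lift to graded homomorphisms (for finite and for
countable graphs, respectively); see also \cite{bdhr}.
Proposition~\ref{lift} is an unpointed form of their theorem. We prove it in
full, since we must allow infinitely many vertices. The second step rests on
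the duality of Cohen and Montgomery \cite{cm} and on the classical fundamental
theorem for skew Laurent polynomial rings. The $K$-theory of graph algebras
was computed along these lines in \cite{rs,abc}, and Arnone and Corti\~nas
\cite{ac} obtained a bivariant form of the resulting van den Bergh sequence.
Closest in spirit are the homotopy classifications of Arnone \cite{arnone2},
for finite primitive graphs, and of Bilich, Dor-On and Ruiz \cite{bdr}, for
$C^*$-algebras of finite essential graphs. What we add is the observation that
a lift in one direction, with no inverse or homotopy inverse, already
identifies the filtered $K$-theories.

One cannot hope to replace \eqref{cospan} by a graded Morita equivalence. The
existence of such an equivalence is a form of Hazrat's graded classification
conjecture, to which Bilich and Dor-On give counterexamples in a recent
preprint \cite{bd}.

\section{The graded Grothendieck group and the lattice of graded ideals}

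\subsection{Conventions}\label{conv}
Fix a field $k$. Algebras are $k$-algebras, possibly without unit,
homomorphisms are $k$-linear, and graded means $\Z$-graded. We write $M_X(A)$
for the algebra of $X\times X$ matrices over $A$ with finitely many nonzero
entries. The positive cone $K_0(A)^+$ consists of the classes of idempotent
matrices. An \emph{order isomorphism} is a group isomorphism carrying the
positive cone onto the positive cone; in \cite{ahl} this is called an
order-preserving isomorphism. An \emph{order ideal} is a subgroup $\Gamma$
which is generated by its positive elements and such that
$0\le a\le b\in\Gamma$ implies $a\in\Gamma$.

An algebra $A$ has \emph{local units} if each finite subset lies in $uAu$ for
some idempotent $u\in A$. On such algebras the functors $K_n$, $n\in\Z$, have
the following standard properties (see \cite{cortinas} and \cite[\S2]{abc}).
They commute with direct limits and finite products. A corner embedding
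$A\to M_X(A)$ induces isomorphisms on all $K_n$ and an order isomorphism on
$K_0$. An extension gives a natural long exact sequence. Finally, $K_0(A)$ is
generated by $K_0(A)^+$.

\subsection{Locally matricial algebras}
An algebra is \emph{matricial} if it is a finite product of algebras $M_n(k)$,
and \emph{locally matricial} if it is a directed union of matricial
subalgebras. Locally matricial algebras are von Neumann regular. Their ideals,
quotients, matrix algebras and unitisations over $k$ are again locally
matricial. The next lemma is well known (compare \cite[Chapter~15]{goodearl}).

\begin{lem}\label{af}
Let $R$ be a locally matricial algebra and $p,q\in R$ idempotents.
\begin{enumerate}
\item[(i)] If $[p]=0$, then $p=0$. If $[p]\le[q]$, then $p=ba$ for some
$a\in qRp$ and $b\in pRq$.
\item[(ii)] For an ideal $N$, the group $K_0(N)$ embeds in $K_0(R)$ as an order
ideal, with the induced order, and $p\in N$ if and only if $[p]\in K_0(N)$.
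This gives a lattice isomorphism from the ideals of $R$ to the order ideals of
$K_0(R)$. Moreover $K_0(R/N)=K_0(R)/K_0(N)$, with the quotient order.
\item[(iii)] If $R$ is unital, the natural product map
$K_0(R)\otimes K_n(k)\to K_n(R)$ is bijective for all $n\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
If $R$ is a product of $m$ matrix algebras, then the ranks identify $K_0(R)$
with $\Z^m$, the ideals are the subproducts, and $K_n(R)=K_n(k)^m$. All the
assertions are then clear, and they pass to directed unions
$R=\bigcup R_\lambda$. In (ii), the ideal corresponding to an order ideal
$\Gamma$ is $\bigcup N_\lambda$, where $N_\lambda$ is the product of those
simple factors of $R_\lambda$ whose unit has its class in $\Gamma$.
\end{proof}

\subsection{Graded algebras}
Let $A$ be a graded algebra, and write $a\eps_{i,j}\in M_\Z(A)$ for the matrix
whose only entry is $a$, in position $(i,j)$. The \emph{smash product} of $A$
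and its shift automorphism are
\[
\wh A=\bigoplus_{i,j\in\Z}A_{i-j}\,\eps_{i,j}\subseteq M_\Z(A),
\qquad \sigma(a\eps_{i,j})=a\eps_{i-1,j-1}.
\]
We call $A$ \emph{admissible} if $\wh A$ is locally matricial. The functor
$A\mapsto\wh A$ is exact, so if $A$ is admissible, then so is $J/I$ for all
graded ideals $I\subseteq J$ of $A$.

\begin{lem}\label{units}
An admissible algebra $A$ has local units of degree zero.
\end{lem}

\begin{proof}
Given finitely many homogeneous elements $a\in A$, choose
$y=(y_{ij})\in\wh A$ acting as a unit on all the matrices
$a\eps_{0,-\deg a}$ and $a\eps_{\deg a,0}$. Then $y_{00}a=a=ay_{00}$. The ring
$A_0$ is von Neumann regular, because $\wh A$ is and
$(c\eps_{0,0})z(c\eps_{0,0})=cz_{00}c\,\eps_{0,0}$. Such rings have local
units \cite{am}, so $y_{00}\in uA_0u$ for an idempotent $u\in A_0$. Hence
$ua=a=au$.
\end{proof}

For admissible $A$ we use the standard identification of graded $A$-modules
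with $\wh A$-modules (see \cite[\S2]{ahls} and \cite[\S3]{ac}). It gives
\[
\Kg(A)=K_0(\wh A)
\]
as ordered groups, with $x$ acting as $\sigma_*$. The forgetful map
$U\colon\Kg(A)\to K_0(A)$ is induced by $\wh A\subseteq M_\Z(A)$. For an
idempotent $p\in A_0$ put $\cl p=[p\eps_{0,0}]\in\Kg(A)$, so that
$x^{-n}\cl p=[p\eps_{n,n}]$. If $a\in A_1$ and $b\in A_{-1}$ are such that $ab$
and $ba$ are idempotents, then multiplying $a\eps_{0,-1}$ and $b\eps_{-1,0}$ in
both orders gives
\begin{equation}\label{shift}
\cl{ab}=x\cl{ba}.
\end{equation}

\begin{lem}\label{lattice}
Let $A$ be admissible. Then $I\mapsto\Kg(I)$ is a lattice isomorphism from the
graded ideals of $A$ to the order ideals $\Gamma$ of $\Kg(A)$ with
$x\Gamma=\Gamma$. For graded ideals $I\subseteq J$ we have
$\Kg(J/I)=\Kg(J)/\Kg(I)$ as ordered $\Z[x,x^{-1}]$-modules.
\end{lem}

\begin{proof}
By Lemma~\ref{af}(ii), it suffices to show that an ideal $N$ of $\wh A$ with
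$\sigma(N)=N$ equals $\wh I$ for a unique graded ideal $I$. Multiplying by
matrices $u\eps_{i,i}$, with $u$ as in Lemma~\ref{units}, shows that $N$ is
spanned by its elements of the form $a\eps_{i,j}$. Since $\sigma(N)=N$, the
space $I_d=\{a\in A_d\mid a\eps_{j+d,j}\in N\}$ does not depend on $j$. Then
$I=\bigoplus_d I_d$ is the required ideal.
\end{proof}

\subsection{Leavitt path algebras}
Let $E=(E^0,E^1,r,s)$ be a nonempty directed graph, of any cardinality. It is
\emph{row-finite} if every set $s^{-1}(v)$ is finite, and
\emph{row-countable} if every such set is finite or countably infinite. The
algebra $L(E)=L_k(E)$ is the universal algebra on orthogonal idempotents
$v\in E^0$ and elements $e,e^*$, for $e\in E^1$, with relations
\[
e=s(e)\,e\,r(e),\qquad e^*=r(e)\,e^*s(e),\qquad
e^*e'=\delta_{e,e'}\,r(e),\qquad v=\sum_{s(e)=v}ee^*.
\]
The last relation is imposed when $s^{-1}(v)$ is finite and nonempty. The
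generators $v,e,e^*$ have degrees $0,1,-1$. For a finite, possibly empty, set
$Z\subseteq s^{-1}(v)$, consider the idempotent
$q_{v,Z}=v-\sum_{e\in Z}ee^*$. By \eqref{shift},
\begin{equation}\label{qclass}
\cl{q_{v,Z}}=\cl v-\sum_{e\in Z}x\cl{r(e)}.
\end{equation}
We use three standard facts.
\begin{enumerate}
\item[(L1)] The algebra $\wh{L(E)}$ is the Leavitt path algebra of the covering
graph $E\times_1\Z$, with vertices $v\eps_{n,n}$ and edges $e\eps_{n,n-1}$
\cite[\S5]{ahls}. This graph is acyclic, so its algebra is locally matricial
\cite[Theorem~1]{ar}. Thus $L(E)$ is admissible.
\item[(L2)] Every idempotent matrix over $L(E)$ is equivalent to a finite
direct sum of idempotents $q_{v,Z}$, and to a finite direct sum of vertices if
$E$ is row-finite (\cite[Theorem~3.5]{amp}, \cite[Theorem~4.3]{ag}).
\item[(L3)] The quotient of $L(E)$ by a graded ideal $I$ is graded isomorphic
to a Leavitt path algebra. If $E$ is row-finite, it is the algebra of the full
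subgraph on the vertices outside $I$ \cite[\S\S2.4--2.5]{book}.
\end{enumerate}
Applying (L2) to the covering graph, we see that
\begin{equation}\label{cone}
\Kg(L(E))^+\text{ is generated as a monoid by the elements }
x^n\cl{q_{v,Z}},\ n\in\Z.
\end{equation}
By \eqref{qclass}, the classes $\cl v$ therefore generate $\Kg(L(E))$ as a
$\Z[x,x^{-1}]$-module.

\begin{lem}\label{positive}
For graded ideals $I\subseteq J$ of $L(E)$ we have
$K_0(J/I)^+=U\big(\Kg(J/I)^+\big)$. If $E$ is row-finite, $K_0(J/I)$ is
generated by the classes of the vertices in $J\setminus I$.
\end{lem}

\begin{proof}
By (L3) we may assume $I=0$. Let $p$ be an idempotent matrix over $J$. By (L2),
$p=ab$ for matrices $a,b$ over $L(E)$ such that $q=ba$ is diagonal, with
entries which are idempotents of degree zero (vertices or $0$, if $E$ is
row-finite). The matrices $pa$ and $bp$ have entries in $J$, and
$p=(pa)(bp)$, $q=(bp)(pa)$. So $q$ is a matrix over $J$ and $[p]=[q]$ in
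$K_0(J)$. As $U$ preserves positivity, both assertions follow.
\end{proof}

\section{Filtered $K$-theory}\label{filtered}

We now describe the invariants of \cite{errs} and \cite{ahl}.

\subsection{The spectrum and the full invariant}\label{spec}
The space $\Specg(L(E))$ consists of the proper graded ideals $\mathfrak p$
such that $IJ\subseteq\mathfrak p$ implies $I\subseteq\mathfrak p$ or
$J\subseteq\mathfrak p$, for all graded ideals $I,J$. Its open sets are
$W(I)=\{\mathfrak p\mid I\nsubseteq\mathfrak p\}$. Since $I\cap J$ has local
units, $IJ=I\cap J$. Thus this space depends only on the lattice of graded
ideals.

The \emph{ordered filtered $K$-theory} of $L(E)$ consists of this space, the
groups $K_n(J/I)$ for graded ideals $I\subseteq J$, the cones $K_0(J/I)^+$, and
the exact sequences
\begin{equation}\label{les}
\cdots\to K_n(J/I)\to K_n(P/I)\to K_n(P/J)
\xrightarrow{\partial}K_{n-1}(J/I)\to\cdots
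\end{equation}
for graded ideals $I\subseteq J\subseteq P$. In \cite{errs} the subquotient
$J/I$ is indexed by the locally closed set $W(J)\setminus W(I)$. Subquotients
with the same index are identified by means of the canonical maps
\begin{equation}\label{canonical}
J/I\longrightarrow J_1/I_1\qquad(I\subseteq I_1,\ J\subseteq J_1).
\end{equation}
Our isomorphisms will commute with all the maps \eqref{canonical}, so we may
index by pairs of ideals.

\subsection{The reduced invariant}\label{reduced}
For an algebra $A$ with local units, multiplication by $-1\in K_1(k)$ is a
natural homomorphism
\[
\eta\colon K_0(A)\longrightarrow K_1(A),\qquad [p]\longmapsto[1-2p].
\]
Let $G(A)$ be its image, and put $\Kb_1(A)=K_1(A)/G(A)$. If $E$ is row-finite,
Lemma~\ref{positive} shows that $G(J/I)$ is generated by the classes
$[-v+(1-v)]$ of the vertices $v\in J\setminus I$. So $\Kb_1(J/I)$ is exactly
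the group of \cite[Definition~7.4]{ahl}.

By Lemmas~\ref{lattice} and~\ref{positive}, the map $K_0(P/I)\to K_0(P/J)$ is
onto, and hence so is $G(P/I)\to G(P/J)$. It follows that $\partial$ vanishes
on $G(P/J)$. It also follows that an element of $K_1(P/I)$ with image in
$G(P/J)$ comes from $K_1(J/I)$ modulo $G(P/I)$. Therefore \eqref{les} induces
an exact sequence
\begin{equation}\label{six}
\Kb_1(J/I)\to\Kb_1(P/I)\to\Kb_1(P/J)\to K_0(J/I)\to K_0(P/I)\to K_0(P/J).
\end{equation}
The invariant $\FKbar^+_{0,1}(L(E))$ consists of the spectrum, the sequences
\eqref{six} and the cones $K_0(J/I)^+$.

\section{$K$-theory of a graded homomorphism}

Besides the properties in \S\ref{conv}, we need one classical theorem of
$K$-theory. A unital ring $R$ is \emph{regular supercoherent} if, for every
$m\ge0$, each finitely presented $R[t_1,\dots,t_m]$-module has a finite
resolution by finitely generated projective modules.

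\begin{thm}[Fundamental theorem for skew Laurent polynomials]\label{fund}
Let $\sigma$ be an automorphism of a regular supercoherent ring $R$. There is
an exact sequence, with $n$ ranging over $\Z$,
\[
\cdots\to K_n(R)\xrightarrow{1-\sigma_*}K_n(R)\to K_n(R[t,t^{-1};\sigma])
\to K_{n-1}(R)\xrightarrow{1-\sigma_*}\cdots,
\]
which is natural for unital homomorphisms commuting with the automorphisms.
\end{thm}

This goes back to Farrell and Hsiang in low degrees, and to Waldhausen
\cite{wald} and Grayson \cite{grayson} in higher degrees. The form stated
combines \cite[Theorem~0.1(i)]{ls}, which decomposes $K(R[t,t^{-1};\sigma])$
naturally into a mapping torus and two Nil-terms, with \cite[Lemma~7.2]{abc},
by which the Nil-terms vanish.

The theorem applies to every unital locally matricial algebra $R$. Indeed,
write $R=\bigcup R_\lambda$ with $R_\lambda$ matricial and $1\in R_\lambda$. A
finitely presented $R[t_1,\dots,t_m]$-module is extended from one of the
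regular Noetherian rings $R_\lambda[t_1,\dots,t_m]$. This extension of scalars
is exact, since $R_\lambda$ is semisimple, and so it preserves finite
projective resolutions.

\begin{prop}\label{detect}
Let $f\colon A\to B$ be a graded homomorphism of admissible algebras. If
$\Kg(f)$ is bijective, then $K_n(f)$ is bijective for every $n\in\Z$.
\end{prop}

\begin{proof}
Let $R_A=\wh A\oplus k$ be the unitisation of $\wh A$. Extend $\sigma$ to it
and put $S_A=R_A[t,t^{-1};\sigma]$, where $ty=\sigma(y)t$. Since
$K_0(R_A)=\Kg(A)\oplus\Z$, the map $R_A\to R_B$ induced by $f$ is bijective on
$K_0$. By Lemma~\ref{af}(iii) it is bijective on every $K_n$. By
Theorem~\ref{fund} and the five lemma, so is $S_A\to S_B$.

The kernel of the split surjection $S_A\to k[t,t^{-1}]$ is
$\bigoplus_m\wh A\,t^m$. Consider the linear map
\[
\bigoplus_{m\in\Z}\wh A\,t^m\longrightarrow M_\Z(A),\qquad
(a\eps_{i,j})t^m\longmapsto a\eps_{i,j+m}.
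\]
It is multiplicative, because it substitutes for $t$ the infinite permutation
matrix $\sum_i\eps_{i-1,i}$, and conjugation by this matrix is $\sigma$. It is
bijective, because $i$ and $\deg a$ determine $j=i-\deg a$, while $m$ is
arbitrary. Hence
\[
K_n(S_A)\cong K_n(A)\oplus K_n(k[t,t^{-1}]),
\]
naturally in $A$, and the result follows.
\end{proof}

\begin{cor}\label{subquot}
Let $f\colon A\to B$ be a graded homomorphism of admissible algebras such that
$f_*=\Kg(f)$ is an order isomorphism. Then the rule $\Kg(I')=f_*\Kg(I)$ defines
an isomorphism $I\mapsto I'$ between the lattices of graded ideals, and
$f(I)\subseteq I'$. For $I\subseteq J$, the induced homomorphism
$f_{J/I}\colon J/I\to J'/I'$ is an order isomorphism on $\Kg$ and is bijective
on every $K_n$.
\end{cor}

\begin{proof}
Lemma~\ref{lattice} gives the lattice isomorphism. Let $a\in I$. By
Lemma~\ref{units}, $a=ua$ for an idempotent $u\in I_0$. Then
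$\cl{f(u)}=f_*\cl u\in\Kg(I')$, so $f(u)\in I'$ by Lemma~\ref{af}(ii), and
$f(a)\in I'$. By Lemma~\ref{lattice}, $\Kg(f_{J/I})$ is the order isomorphism
$\Kg(J)/\Kg(I)\to\Kg(J')/\Kg(I')$ induced by $f_*$. Now apply
Proposition~\ref{detect} to $f_{J/I}$.
\end{proof}

\section{Graded $K$-theory determines filtered $K$-theory}

It remains to produce the homomorphisms \eqref{cospan}. For unital forms of the
next proposition, see \cite{arnone,vas}.

\begin{prop}\label{lift}
Let $E$ and $F$ be graphs, with $E$ row-countable, and let
$\varphi\colon\Kg(L(E))\to\Kg(L(F))$ be a $\Z[x,x^{-1}]$-linear map preserving
positivity. There are an admissible algebra $C$ and graded homomorphisms
$f\colon L(E)\to C$ and $\iota\colon L(F)\to C$ such that, on $\Kg$, the map
$\iota_*$ is an order isomorphism and $f_*=\iota_*\varphi$.
\end{prop}

\begin{proof}
{\bf Step I: the algebra $C$.} Put $B=L(F)$ and
$X=E^0\times\mathbb N\times\Z$, and let $d\colon X\to\Z$ be the last
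coordinate. Let $C=M_X(B)$, with matrix units $\theta_{\xi,\zeta}$, graded by
\[
\deg(b\theta_{\xi,\zeta})=\deg b-d(\xi)+d(\zeta).
\]
Fix $\xi_0$ with $d(\xi_0)=0$ and put $\iota(b)=b\theta_{\xi_0,\xi_0}$.
Relabelling rows and columns gives an isomorphism
\[
\wh C\longrightarrow M_X(\wh B),\qquad
(b\theta_{\xi,\zeta})\eps_{i,j}\longmapsto
(b\eps_{i+d(\xi),\,j+d(\zeta)})\theta_{\xi,\zeta},
\]
under which $\wh\iota$ becomes a corner embedding. So $C$ is admissible,
$\iota_*$ is an order isomorphism, and
$\cl{q\theta_{\xi,\xi}}=\iota_*(x^{-d(\xi)}\cl q)$ for every idempotent
$q\in B_0$. Put $\psi=\iota_*\varphi$.

\smallskip
{\bf Step II: the vertices.} For $v\in E^0$, use \eqref{cone} to write
$\varphi\cl v$ as a finite sum $\sum_j x^{-n_j}\cl{q_j}$ with idempotents
$q_j\in B_0$. Put $p_v=\sum_j q_j\theta_{\xi_j,\xi_j}$, where
$\xi_j=(v,j,n_j)$. The $p_v$ are orthogonal idempotents of $C_0$, and
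$\cl{p_v}=\psi\cl v$.

\smallskip
{\bf Step III: the edges.} Fix $v$ and list $s^{-1}(v)$ as a finite or infinite
sequence. Along this sequence we choose elements
\[
a_e\in p_vC_1p_{r(e)},\qquad b_e\in p_{r(e)}C_{-1}p_v,
\qquad\text{with}\quad b_ea_e=p_{r(e)},
\]
so that the idempotents $a_eb_e$ are orthogonal. Suppose this is done for a
finite initial segment $Z$, and put $q=p_v-\sum_{e\in Z}a_eb_e$. By
\eqref{shift} and \eqref{qclass},
\begin{equation}\label{rest}
\cl q=\cl{p_v}-\sum_{e\in Z}x\cl{p_{r(e)}}=\psi\cl{q_{v,Z}}.
\end{equation}
If $e$ is the next edge, then
\[
\cl q-x\cl{p_{r(e)}}=\psi\cl{q_{v,Z\cup\{e\}}}\ge0.
\]
Apply Lemma~\ref{af}(i) to the idempotents $p_{r(e)}\eps_{-1,-1}$ and
$q\eps_{0,0}$ of $\wh C$. It gives $a_e\in qC_1p_{r(e)}$ and
$b_e\in p_{r(e)}C_{-1}q$ with $b_ea_e=p_{r(e)}$. As $a_eb_e\in qCq$, the
induction continues. If $s^{-1}(v)$ is finite and nonempty, then \eqref{rest}
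with $Z=s^{-1}(v)$ reads $\cl q=0$. In that case Lemma~\ref{af}(i) gives
$p_v=\sum_{s(e)=v}a_eb_e$.

Since the $p_v$ are orthogonal, so are all the $a_eb_e$, for $e\in E^1$. Thus
$b_ea_{e'}=b_e(a_eb_e)(a_{e'}b_{e'})a_{e'}=0$ for $e\ne e'$. All the relations
of $L(E)$ now hold, and
\[
f(v)=p_v,\qquad f(e)=a_e,\qquad f(e^*)=b_e
\]
defines a graded homomorphism. The module maps $f_*$ and $\psi$ agree on the
generators $\cl v$, so they are equal.
\end{proof}

We can now prove the main theorem. For row-finite $E$ and $F$, parts (i) and
(iii) are \cite[Theorem~7.5]{ahl}.

\begin{thm}\label{main}
Let $k$ be a field, let $E$ and $F$ be graphs with $E$ row-countable, and let
\[
\varphi\colon\Kg(L_k(E))\longrightarrow\Kg(L_k(F))
\]
be a $\Z[x,x^{-1}]$-linear order isomorphism. Below, $I\subseteq J\subseteq P$
range over the graded ideals of $L_k(E)$.
\begin{enumerate}
\item[(i)] The rule $\Kg(\wt I)=\varphi(\Kg(I))$ defines an isomorphism
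$I\mapsto\wt I$ between the lattices of graded ideals, which restricts to a
homeomorphism $\Specg(L_k(E))\to\Specg(L_k(F))$. The map $\varphi$ induces
$\Z[x,x^{-1}]$-linear order isomorphisms $\Kg(I)\to\Kg(\wt I)$ and
$\varphi_{J/I}\colon\Kg(J/I)\to\Kg(\wt J/\wt I)$.
\item[(ii)] There are isomorphisms
\[
\alpha_{J/I,n}\colon K_n(J/I)\longrightarrow K_n(\wt J/\wt I)\qquad(n\in\Z)
\]
which commute with the sequences \eqref{les} and the maps \eqref{canonical}.
Each $\alpha_{J/I,0}$ is an order isomorphism and satisfies
$\alpha_{J/I,0}\,U=U\varphi_{J/I}$. Thus $L_k(E)$ and $L_k(F)$ have isomorphic
ordered filtered $K$-theory.
\item[(iii)] The maps $\alpha_{J/I,1}$ induce isomorphisms on $\Kb_1$. Together
with the maps $\alpha_{J/I,0}$ they form commutative diagrams with exact rows
\[
{\small\xymatrix@C=.7pc{
\Kb_1(J/I)\ar[r]\ar[d]^{\cong}&\Kb_1(P/I)\ar[r]\ar[d]^{\cong}&
\Kb_1(P/J)\ar[r]\ar[d]^{\cong}&K_0(J/I)\ar[r]\ar[d]^{\cong}&
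K_0(P/I)\ar[r]\ar[d]^{\cong}&K_0(P/J)\ar[d]^{\cong}\\
\Kb_1(\wt J/\wt I)\ar[r]&\Kb_1(\wt P/\wt I)\ar[r]&\Kb_1(\wt P/\wt J)\ar[r]&
K_0(\wt J/\wt I)\ar[r]&K_0(\wt P/\wt I)\ar[r]&K_0(\wt P/\wt J).}}
\]
Thus $\FKbar^+_{0,1}(L_k(E))\cong\FKbar^+_{0,1}(L_k(F))$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Lemma~\ref{lattice}, since the spectrum depends only on
the lattice of graded ideals (\S\ref{spec}).

Take $f\colon L(E)\to C$ and $\iota\colon L(F)\to C$ from
Proposition~\ref{lift}. Both induce order isomorphisms on $\Kg$, so
Corollary~\ref{subquot} applies to both. As $f_*\Kg(I)=\iota_*\Kg(\wt I)$, the
ideals $I$ and $\wt I$ correspond to the same graded ideal $I'$ of $C$. Hence
$f$ and $\iota$ induce maps of extensions
\[
\xymatrix@R=1.4pc{
0\ar[r]&J/I\ar[r]\ar[d]&P/I\ar[r]\ar[d]&P/J\ar[r]\ar[d]&0\\
0\ar[r]&J'/I'\ar[r]&P'/I'\ar[r]&P'/J'\ar[r]&0\\
0\ar[r]&\wt J/\wt I\ar[r]\ar[u]&\wt P/\wt I\ar[r]\ar[u]&
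\wt P/\wt J\ar[r]\ar[u]&0,}
\]
in which every vertical arrow is bijective on every $K_n$. Define
\[
\alpha_{J/I,n}=K_n(\iota_{\wt J/\wt I})^{-1}\circ K_n(f_{J/I}).
\]
These isomorphisms commute with \eqref{les} and \eqref{canonical} by
naturality. The same formula with $\Kg$ in place of $K_n$ gives
$\varphi_{J/I}$, so naturality of $U$ yields
$\alpha_{J/I,0}\,U=U\varphi_{J/I}$. By Lemma~\ref{positive}, applied to $E$ and
to $F$,
\[
\alpha_{J/I,0}\big(K_0(J/I)^+\big)=U\varphi_{J/I}\big(\Kg(J/I)^+\big)
=U\big(\Kg(\wt J/\wt I)^+\big)=K_0(\wt J/\wt I)^+.
\]
This proves (ii).

Finally, naturality of $\eta$ gives
$\alpha_{J/I,1}\,\eta=\eta\,\alpha_{J/I,0}$. So $\alpha_{J/I,1}$ carries
$G(J/I)$ onto $G(\wt J/\wt I)$, and (iii) follows from (ii) by passing to the
quotient sequences \eqref{six}.
\end{proof}

\section{Shift equivalence and graph $C^*$-algebras}

Theorem~\ref{main}(ii) gives an isomorphism of the full algebraic invariant of
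\cite{errs}. The comparison theorem of that paper can therefore be applied as
it stands, and we recover the applications made in \cite[\S\S7--8]{ahl}.

\begin{cor}
Let $E$ and $F$ be countable graphs such that $\Kg(L_{\mathbb C}(E))$ and
$\Kg(L_{\mathbb C}(F))$ are isomorphic as ordered $\Z[x,x^{-1}]$-modules. Then
$C^*(E)$ and $C^*(F)$ have isomorphic ordered filtered $K$-theory with respect
to their gauge invariant ideals. If $E^0$ and $F^0$ are finite, these
$C^*$-algebras are stably isomorphic. In particular, this holds for finite
graphs without sinks whose adjacency matrices are shift equivalent.
\end{cor}

\begin{proof}
By \cite[\S5]{errs}, if $L_{\mathbb C}(E)$ and $L_{\mathbb C}(F)$ have
isomorphic ordered filtered $K$-theory, then so do $C^*(E)$ and $C^*(F)$. Thus
the first assertion follows from Theorem~\ref{main}. For graphs with finitely
many vertices, this invariant determines the $C^*$-algebra up to stable
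isomorphism \cite{errs2}. For the last assertion, shift equivalent matrices
have isomorphic dimension triples \cite[Theorem~4.2]{krieger}, and for a finite
graph without sinks the dimension triple is the ordered module $\Kg$
\cite[Lemma~11]{haz2}.
\end{proof}

A dynamical route to the last assertion is provided by Boyle's theorem that
shift equivalence implies flow equivalence for shifts of finite type
\cite{boyle}.

\end{document}
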